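\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\FC}{\mathcal F_C}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The Hausdorff--Young inequality for the minimal representation\\ of the indefinite orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
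Let $C$ be the isotropic cone of a quadratic form of signature $(n_1,n_2)$, with $n=n_1+n_2\ge4$ even. Kobayashi and Mano proved that a certain Bessel distribution is the kernel of a unitary operator $\FC$ on $L^2(C)$, the inversion in the minimal representation of $O(n_1+1,n_2+1)$. We extend their theorem to the largest possible range of Lebesgue spaces. For $n_1,n_2\ge2$ the kernel is unbounded, and in general not locally integrable. Nevertheless $\FC$ is bounded from $L^p(C)$ to $L^q(C)$ if and only if $q=p'$ and $2(n-2)/n<p\le2$.

We find the asymptotics of the norm at the critical exponent, including the constant. For $n\ge6$ this constant is an explicit multiple of the best constant in the Strichartz inequality in two fewer variables. For $n\geq 6$ we also obtain the optimal endpoint estimate in Lorentz spaces, and show that the integral formula holds almost everywhere for $L^p$-functions. For the light cone we compute the norm for every $1\le p\le2$, and find all maximizers for $1<p<2$.
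\end{abstract}

\section{Introduction}

This paper is about a single operator, the unitary inversion operator $\FC$ of the minimal representation of the indefinite orthogonal group. Kobayashi and Mano computed its kernel, and proposed to base a Fourier analysis on it \cite[Program 1.2.5]{KM}. Their theorem is a statement about $L^2$. Our aim is
\begin{itemize}
\item to find all $(p,q)$ for which their integral formula defines a bounded operator from $L^p$ to $L^q$,
\item to find how large the norm of this operator is.
\end{itemize}
The Euclidean Fourier transform serves as the model. The comparison is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $\R^n$ & light cone & $n_1,n_2\ge2$\\ \hline
kernel & bounded & bounded & singular\\
range of $p$ & $[1,2]$ & $[1,2]$ & $(2(n-2)/n,\,2]$\\
norm & Babenko--Beckner & Theorem \ref{thm:light} & Theorem \ref{thm:asymp} (asymptotics)
\end{tabular}
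\end{center}

\subsection{The transform $\FC$ on the isotropic cone}

Let $n_1,n_2\ge1$, and let $n=n_1+n_2\ge4$ be even. We set
\[
Q(x):=x_1^2+\dots+x_{n_1}^2-x_{n_1+1}^2-\dots-x_n^2,\qquad C:=\{x\in\R^n\setminus\{0\}:Q(x)=0\},
\]
and give $C$ the measure $d\mu=\delta(Q)\,dx$. The following numbers appear throughout:
\[
d:=n-2,\qquad m:=\frac d2-1,\qquad p_0:=\frac{2d}{d+2},\qquad q_0:=p_0'=\frac dm\quad(q_0=\infty\text{ if }n=4).
\]
The Bessel distributions of \cite{KM} are
\begin{gather*}
\Phi_m^+(t)=\one_{t>0}\,(2t)^{-m/2}J_m(2\sqrt{2t}),\qquad
\Psi_0(t)=\one_{t>0}\,Y_0(2\sqrt{2t})-\tfrac2\pi\one_{t<0}\,K_0(2\sqrt{2|t|}),\\
\Psi_m^+=\bigl(-\tfrac12\tfrac d{dt}\bigr)^m\Phi_0^+,\qquad \Psi_m=\bigl(-\tfrac12\tfrac d{dt}\bigr)^m\Psi_0 .
\end{gather*}
The last two identities follow from the Mellin--Barnes definitions in \cite[\S6.2]{KM} by shifting the variable of integration. Modulo locally integrable functions, $\Psi_m^+$ is a combination of the $\delta^{(k-1)}(t)$, and $\Psi_m$ of the $t^{-k}$, with $1\le k\le m$.

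The group $O(n_1+1,n_2+1)$ has a unitary representation $\pi$ on $L^2(C)$ \cite{KO}. Let $w_0=I_{n_1+1,n_2+1}$ be the conformal inversion, and put $\FC:=\pi(w_0)$. This is a unitary involution.

\begin{fact}[{\cite[Theorem 5.1.1]{KM}}]\label{fact:KM}
For $f\in C_0^\infty(C)$ we have
\begin{equation}\label{eq:KM}
\FC f(\xi)=\int_C\Psi(\langle x,\xi\rangle)f(x)\,d\mu(x),\qquad
\Psi=\pm2\pi^{-d/2}\times\begin{cases}\Phi_m^+&\text{if }\min(n_1,n_2)=1,\\ \Psi_m^+&\text{if $n_1,n_2\ge2$ are odd},\\ \Psi_m&\text{if $n_1,n_2\ge2$ are even}.\end{cases}
\end{equation}
Here $\langle\ ,\ \rangle$ is the Euclidean inner product. The integral means the pairing of $\Psi$ with the push-forward of $f\,d\mu$ under $x\mapsto\langle x,\xi\rangle$.
\end{fact}

We call $\FC$ \emph{bounded from $L^p$ to $L^q$} if $\|\FC f\|_q\lesssim\|f\|_p$ for all $f\in L^2(C)\cap L^p(C)$. When $p=q'$, we write $\N(q)\in(0,\infty]$ for the best constant.

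\begin{problem}
For which $(p,q)$ is $\FC$ bounded from $L^p$ to $L^q$? What is $\N(q)$?
\end{problem}

\subsection{The range of exponents}

The usual proof of the Hausdorff--Young inequality interpolates between $L^2\to L^2$ and $L^1\to L^\infty$. If $n_1,n_2\ge2$, the second bound is false, since $\Psi$ is singular at $t=0$. An interval of exponents survives all the same.

\begin{mainthm}[see Section \ref{sec:main}]
Let $1\le p,q\le\infty$.

{\rm1)} If $n_1,n_2\ge2$, then $\FC$ is bounded from $L^p$ to $L^q$ if and only if
\[
q=p'\qquad\text{and}\qquad\frac{2(n-2)}n<p\le2 .
\]

{\rm2)} If $\min(n_1,n_2)=1$, then $\FC$ is bounded from $L^p$ to $L^q$ if and only if $q=p'$ and $1\le p\le2$.
\end{mainthm}

The case $p=2$ is the theorem of Kobayashi and Mano. At the critical exponent $p_0=2(n-2)/n$, exactly one estimate in the Lorentz scale remains true.

\begin{theorem}[see Section \ref{subsec:end}]\label{thm:end}
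Let $n_1,n_2\ge2$, $n\ge6$, and $1\le r_1,r_2\le\infty$. Then $\FC$ is bounded from $L^{p_0,r_1}(C)$ to $L^{q_0,r_2}(C)$ if and only if $r_1=1$ and $r_2=\infty$.
\end{theorem}

\subsection{The norm of $\FC$}

If $\min(n_1,n_2)=1$, then $C$ is the light cone, with two components $C_\pm$. Here the answer is complete.

\begin{theorem}[see Section \ref{sec:light}]\label{thm:light}
Let $\min(n_1,n_2)=1$, $1\le p\le2$, and $q=p'$. Then
\[
\N(q)=\Bigl(\frac{p^{1/p}}{q^{1/q}}\Bigr)^{d}\Bigl(\frac{2}{\pi^{d/2}\,\Gamma(d/2)}\Bigr)^{\frac1p-\frac1q}.
\]
For $1<p<2$, the maximizers are exactly the non-zero multiples of $e^{-\langle v,x\rangle}\one_{C_\pm}(x)$, where $\langle v,\cdot\rangle$ is positive on the chosen component.
\end{theorem}

Now let $n_1,n_2\ge2$. Write $Q_0$ for the standard form of signature $(n_1-1,n_2-1)$ on $\R^d$. For $n\ge6$, let $S$ be the best constant in Strichartz's inequality
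\begin{equation}\label{eq:Str}
(2\pi)^{-d}\int_{\R^d}|\widetilde\varphi(\eta)|^2\,\delta(Q_0(\eta))\,d\eta\le S\,\|\varphi\|_{L^{p_0}(\R^d)}^2,\qquad \varphi\in C_0^\infty(\R^d).
\end{equation}
Here $\widetilde\varphi$ is the Euclidean Fourier transform. One has $0<S<\infty$ (Fact \ref{fact:Str}).

\begin{theorem}[see Sections \ref{sec:upper} and \ref{subsec:lower}]\label{thm:asymp}
Let $n_1,n_2\ge2$. Then $\N(q)<\infty$ for $2\le q<q_0$. Moreover:

{\rm1)} If $n\ge6$, then
\[
\lim_{q\uparrow q_0}\Bigl(1-\frac q{q_0}\Bigr)^{2/q_0}\N(q)=8\,d^{-2/q_0}\Bigl(\frac{\Gamma(m+1)}{\Gamma(\frac m2+1)^2}\Bigr)^{2/d}S .
\]

{\rm2)} If $(n_1,n_2)=(2,2)$, then $\displaystyle\lim_{q\to\infty}\N(q)/q=\frac1{e\pi^2}$.
\end{theorem}

\begin{example}
For $(n_1,n_2)=(4,2)$, inequality \eqref{eq:Str} is dual to the $L^4$-estimate for the wave equation on $\R^{3+1}$. Foschi \cite{Fo} found its sharp form, $\|u\|_4^4\le\frac3{16\pi}H(u)^2$, where $H(u)=\|u(0)\|^2_{\dot H^{1/2}}+\|\partial_tu(0)\|^2_{\dot H^{-1/2}}$. For $u(z)=(2\pi)^{-4}\int e^{iz\cdot\eta}\phi(\eta)\delta(Q_0)\,d\eta$, Plancherel's theorem gives $H(u)=(2\pi)^{-5}\int|\phi|^2\delta(Q_0)\,d\eta$. Hence $S=\frac1{2\pi}(\frac3{16\pi})^{1/2}$, and
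\[
\N(q)\sim\frac{\sqrt3}{\pi^2}\Bigl(1-\frac q4\Bigr)^{-1/2}\qquad(q\uparrow4).
\]
\end{example}

For $n_1,n_2\ge2$ we do not determine $\N(q)$ at an individual $q\in(2,q_0)$. By Theorem \ref{thm:asymp}, a formula for all $q$ would also determine the sharp Strichartz constant $S$.

\subsection{The integral formula for $L^p$-functions}

When $\Psi$ is not a function, \cite{KM} gives a pointwise meaning to \eqref{eq:KM} for smooth, compactly supported $f$. We remove the smoothness assumption. Fix an even $\vartheta\in C_0^\infty(\R)$ with integral $1$, and put $\Psi^\tau:=\Psi*\tau^{-1}\vartheta(\cdot/\tau)$. This is a bounded smooth function for each $\tau>0$.

\begin{theorem}[see Section \ref{sec:ae}]\label{thm:ae}
Let $n_1,n_2\ge2$ and $n\ge6$.

{\rm1)} If $p_0<p\le2$ and $f\in L^p(C)$ has bounded support, then for almost every $\xi\in C$,
\[
\FC f(\xi)=\lim_{\tau\downarrow0}\int_C\Psi^\tau(\langle x,\xi\rangle)f(x)\,d\mu(x).
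\]

{\rm2)} If $p_0<p<2$ and $f\in L^p(C)$, then $\FC(f\one_{|x|\le j})\to\FC f$ almost everywhere as $j\to\infty$.
\end{theorem}

\subsection{Earlier work and methods}

The theory of \cite{KM} has been developed in several directions. Hilgert, Kobayashi and M\"ollers \cite{HKM} defined the inversion operator for conformal groups of Jordan algebras; see \cite{Ko} for a survey. Analogues of \eqref{eq:KM} were obtained by Gurevich and Kazhdan \cite{GK} over non-archimedean fields, and by Getz, Hsu and Leslie \cite{GHL} on Braverman--Kazhdan spaces. Recent work treats Schwartz spaces and differential operators on the cone \cite{Hi,Hs,Sl}. We know of no earlier $L^p$-bound with $p\ne2$ when $n_1,n_2\ge2$.

On a component of the light cone, $\FC$ is a rescaling of the $(0,1)$-generalized Fourier transform of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO}. Its kernel is bounded, so the sufficiency in Main Theorem (2) is known, with the Riesz--Thorin constant \cite{GIT,Jo}. The contribution of Theorem \ref{thm:light} is the best constant and the maximizers.

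Our starting point, Lemma \ref{lem:kernel}, is the real counterpart of the formulas of \cite{GK,GHL}. Partial Fourier transforms similar to those of Sections \ref{sec:flat} and \ref{sec:light} occur in models of minimal representations attached to Heisenberg parabolic subgroups, see \cite{Fr}. On the light cone we follow Beckner's use of Minkowski's inequality for product spaces \cite{Be}. In the other signatures we split the operator into an $L^1\to L^\infty$ part and an $L^2\to L^2$ part, as in Tomas \cite{To} and Bourgain \cite{Bo}. We then pass to rearrangements, as in Calder\'on \cite{Ca}. The splitting is made in the variable dual to $\langle x,\xi\rangle$, and its cut-off must have vanishing moments.

\subsection{Organization of this paper}

Section \ref{sec:light} treats the light cone and is independent of the rest. Section \ref{sec:flat} writes $\FC$ in flat coordinates. Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:main} proves the lower bounds and completes the proof of Main Theorem. Section \ref{sec:ae} concerns pointwise convergence. The Euclidean inequalities that we quote are stated in the Appendix.

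\medskip\noindent
Notation: $\widetilde\varphi(\eta):=\int\varphi(z)e^{-iz\cdot\eta}dz$, $D:=-i\partial_z$, $\R^\times:=\R\setminus\{0\}$. We write $(\ ,\ )$ for $L^2$ inner products and $f^*$ for the decreasing rearrangement of $|f|$.

\section{The light cone}\label{sec:light}

In this section we prove Theorem \ref{thm:light}. By symmetry we may assume $n_2=1$. Let $C_\pm=\{x\in C:\pm x_n>0\}$. Since $\langle x,\xi\rangle\le0$ on $C_+\times C_-$, the operator $\FC$ preserves $L^2(C_+)$ and $L^2(C_-)$, and $x\mapsto-x$ interchanges the two restrictions.

For $p<q$ we have $(\alpha^q+\beta^q)^{1/q}<(\alpha^p+\beta^p)^{1/p}$ whenever $\alpha,\beta>0$. So it suffices to work on $C_+$, and for $p<2$ a maximizer is supported on one component.

\subsection{Factorization into two Euclidean Fourier transforms}

We parametrize $C_+$, up to a null set, by
\[
x=\frac\pi2\,(b^2-c^2,\ 2bc\,\omega,\ b^2+c^2),\qquad b,c>0,\quad\omega\in S^{d-1}.
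\]
The map $b+ic\mapsto\frac\pi2(b+ic)^2$ has Jacobian $2\pi x_n$, and $d\mu=dx_1\cdots dx_{n-1}/(2x_n)$. Hence
\[
d\mu=\pi^d\,d\nu,\qquad d\nu:=b^{d-1}db\;c^{d-1}dc\;d\omega .
\]
Let $\mathsf F$ be the Fourier transform on $\R^d$ with kernel $e^{2\pi iy\cdot y'}$. We write $\mathsf F_1$ for $\mathsf F$ acting in the variable $b\omega$ with $c$ fixed, and $\mathsf F_2$ for $\mathsf F$ acting in $c\omega$ with $b$ fixed.

\begin{lemma}\label{lem:fact}
$\FC=\pm\mathsf F_1\mathsf F_2$ on $C_0^\infty(C_+)$.
\end{lemma}

\begin{proof}
Let $\xi$ have coordinates $(b',c',\omega')$, and put $y=bb'\omega'+cc'\omega$. Expanding both sides gives $\langle x,\xi\rangle=\frac{\pi^2}2|y|^2$. Since $\int_{S^{d-1}}e^{2\pi iy\cdot\sigma}d\sigma=2\pi|y|^{-m}J_m(2\pi|y|)$, we get
\[
\Psi(\langle x,\xi\rangle)=\pm\pi^{-d}\int_{S^{d-1}}e^{2\pi i\,b\sigma\cdot b'\omega'}\,e^{2\pi i\,c\omega\cdot c'\sigma}\,d\sigma .
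\]
Now integrate against $f\,d\mu$, first in $(c,\omega)$ and then in $(b,\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:light}}

\textbf{Step 1}: \emph{The inequality.}
Put $h=\mathsf F_2f$ and $A=(p^{1/p}/q^{1/q})^{d/2}$. Mixed norms refer to the three factors of $\nu$, with the innermost norm written last. We have
\begin{align}
\|\mathsf F_1h\|_{L^q(\nu)}&\le A\,\|h\|_{L^q_cL^p_bL^p_\omega}\label{eq:L1}\\
&\le A\,\|h\|_{L^p_bL^q_cL^p_\omega}\label{eq:L2}\\
&\le A\,|S^{d-1}|^{\frac1p-\frac1q}\,\|h\|_{L^p_bL^q_cL^q_\omega}\label{eq:L3}\\
&\le A^2|S^{d-1}|^{\frac1p-\frac1q}\,\|f\|_{L^p(\nu)} .\label{eq:L4}
\end{align}
The first and last inequalities are Fact \ref{fact:Beck}. The second is Minkowski's inequality, and the third is H\"older's inequality on the sphere. The chain holds for all $f\in L^p(\nu)$, so Lemma \ref{lem:fact} extends to such $f$.

For $f=e^{-\pi(b^2+c^2)}$ we have $h=f$, and all four inequalities are equalities. Passing from $\nu$ to $\mu$ multiplies the norm by $\pi^{-d(1/p-1/q)}$. As $|S^{d-1}|=2\pi^{d/2}/\Gamma(d/2)$, the formula for $\N(q)$ follows.

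\medskip\noindent
\textbf{Step 2}: \emph{The maximizers.}
Let $1<p<2$, and let $f\neq0$ be a maximizer. Equality in \eqref{eq:L3} makes $|h|$ independent of $\omega$. Equality in \eqref{eq:L2} then gives $|h|=h_1(b)h_2(c)$.

By Fact \ref{fact:Beck}, equality in \eqref{eq:L4} makes $h$ zero or a Gaussian in $c\omega$ for almost every $b$. Equality in \eqref{eq:L1} makes $h$ zero or a Gaussian in $b\omega$ for almost every $c$. A Gaussian with radial modulus has the form $\lambda e^{-j|y|^2+il\cdot y}$ with $j>0$ and $l\in\R^d$. Therefore $|h|$ is a multiple of $e^{-j_1b^2-j_2c^2}$, and for almost every $(b,c)$,
\[
h/|h|=\lambda_1(b)\,e^{ic\,l_1(b)\cdot\omega}=\lambda_2(c)\,e^{ib\,l_2(c)\cdot\omega}\qquad(\omega\in S^{d-1}).
\]
The sphere is connected, so $c\,l_1(b)=b\,l_2(c)$ and $\lambda_1(b)=\lambda_2(c)$. Thus $h=\lambda e^{-j_1b^2-j_2c^2+ibc\,l\cdot\omega}$ for a fixed $l\in\R^d$. Inverting $\mathsf F_2$, we find
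\[
f=\lambda'\exp\Bigl(-j_1b^2-\frac{\pi^2}{j_2}\Bigl|c\omega-\frac{b\,l}{2\pi}\Bigr|^2\Bigr).
\]
The exponent is linear in $(b^2,c^2,bc\,\omega)$, so it equals $-\langle v,x\rangle$, and $\langle v,\cdot\rangle>0$ on $C_+$.

Conversely, completing the square puts every linear form that is positive on $C_+$ into this shape. The corresponding $h$ gives equality in \eqref{eq:L1}--\eqref{eq:L4}. \qed

\section{The operator $\FC$ in flat coordinates}\label{sec:flat}

From here on we assume $n_1,n_2\ge2$, except in Section \ref{subsec:main}. The results of this section are Propositions \ref{prop:bounds} and \ref{prop:formulas}. We set
\[
\chi(s):=(\sgn s)^{\frac{n_1-n_2}2},\qquad\gamma:=i^{\frac{n_1-n_2}2},\qquad\kappa:=\frac2\pi(2\pi)^{-d/2}.
\]

\subsection{Fourier integral for the kernel}

\begin{lemma}\label{lem:kernel}
There is a constant $\gamma_0$ of modulus one such that, in $\mathcal S'(\R)$,
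\[
\Psi(t)=\gamma_0\,\kappa\int_\R e^{ist+2i/s}\chi(s)|s|^{m-1}\,ds .
\]
For $m=0$ the integral is improper at $s=0$.
\end{lemma}

\begin{proof}
Substitute $s=\sqrt{2/|t|}\,e^y$ and use the Mehler--Sonine integrals \cite[\S\S6.21, 6.22]{Wa}. This gives
\[
\int_0^\infty e^{ist+2i/s}\frac{ds}s=\begin{cases}\pi(iJ_0-Y_0)(2\sqrt{2t})&(t>0),\\ 2K_0(2\sqrt{2|t|})&(t<0).\end{cases}
\]
By van der Corput's lemma, the integrals over subintervals are uniformly $O(1+\log^+|t|^{-1})$. So the identity holds in $\mathcal S'(\R)$. Its imaginary and real parts give
\[
\Phi_0^+(t)=\frac1{2\pi i}\int_\R e^{ist+2i/s}\frac{ds}s,\qquad\Psi_0(t)=-\frac1{2\pi}\int_\R e^{ist+2i/s}\frac{ds}{|s|}.
\]
Now apply $(-\frac12\frac d{dt})^m$. Modulo $2$, the integer $\frac{n_1-n_2}2$ equals $m-1$ if $n_1,n_2$ are odd, and $m$ if they are even. Finally, $2\pi^{-d/2}2^{-m}/(2\pi)=\kappa$.
\end{proof}

Let $\iota:=-I_{n_1,n_2}$ and $[x,\xi]:=\langle x,\iota\xi\rangle$. The map $\iota$ preserves $C$ and $\mu$. Hence
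\[
\T f(\xi):=\gamma_0^{-1}\FC f(\iota\xi)
\]
is unitary, and has the same norms as $\FC$ between Lebesgue or Lorentz spaces. We work with $\T$.

\subsection{The operators $T[\psi]$}

On the open set $C^\circ:=\{x\in C:x_1+x_n\ne0\}$, which has full measure, we use coordinates $(a,z)\in\R^\times\times\R^d$ defined by
\[
x_1+x_n=a,\qquad(x_2,\dots,x_{n-1})=az,\qquad x_1-x_n=-aQ_0(z).
\]
For $x=(a,z)$ and $\xi=(a',z')$, a direct computation gives
\begin{equation}\label{eq:chart}
d\mu(x)=\tfrac12|a|^{d-1}da\,dz,\qquad[x,\xi]=\tfrac12aa'Q_0(z-z').
\end{equation}
Put $Uf(a,z):=|a|^{d/2}f(a,z)$, so that $\|f\|_2^2=\frac12\iint|Uf|^2\frac{da}{|a|}dz$. A tilde on a function of $(a,z)$ denotes the Fourier transform in $z$.

For $f\in\D:=C_0^\infty(C^\circ)$, $\xi\in C^\circ$ and $u\in\R^\times$, we define
\[
\widehat f(v):=\int_Ce^{i[x,v]}f(x)\,d\mu(x),\qquad Wf(u,\xi):=\kappa\,\chi(u)|u|^{-d/2}\,\widehat f(\xi/u).
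\]
By Fresnel's integral, convolution with $e^{i\sigma Q_0/2}$ is the operator $(2\pi)^{d/2}|\sigma|^{-d/2}\gamma\chi(\sigma)e^{-iQ_0(D)/(2\sigma)}$. Taking $\sigma=aa'/u$, we obtain from \eqref{eq:chart}
\begin{equation}\label{eq:W}
|a'|^{d/2}\,Wf(u,\xi)=\frac\gamma\pi\int_{\R^\times}\chi(aa')\Bigl(e^{-iuQ_0(D)/(2aa')}\,Uf(a,\cdot)\Bigr)(z')\,\frac{da}{|a|}.
\end{equation}
In particular $Wf$ is bounded in $u$. Together with the definition, this gives
\begin{equation}\label{eq:Wdecay}
|Wf(u,\xi)|\lesssim(1+|u|)^{-d/2},\qquad\text{locally uniformly in }\xi\in C^\circ.
\end{equation}
We may therefore define
\[
T[\psi]f(\xi):=\int_\R\psi(u)\,Wf(u,\xi)\,du
\]
for $\psi\in L^1(\R)$, and also for bounded $\psi$ if $n\ge6$. For $\psi\in\mathcal S(\R)$, \eqref{eq:W} and Fubini's theorem give
\begin{equation}\label{eq:Tpsi}
(UT[\psi]f)^\sim(a',\eta)=\frac\gamma\pi\int_{\R^\times}\chi(aa')\,\widetilde\psi\Bigl(\frac{Q_0(\eta)}{2aa'}\Bigr)\widetilde{Uf}(a,\eta)\,\frac{da}{|a|}.
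\end{equation}

\begin{proposition}\label{prop:bounds}
Let $f\in\D$.

{\rm1)} $\displaystyle\|T[\psi]f\|_\infty\le\kappa\,\|f\|_1\int_\R|\psi(u)|\,|u|^{-m-1}du$.

{\rm2)} If $\psi\in C_0^\infty(\R)$ and $\int\psi=0$, then $\|T[\psi(R\,\cdot)]f\|_2\le c_\psi R^{-1}\|f\|_2$ for all $R>0$.
\end{proposition}

\begin{proof}
1) This follows from $|\widehat f|\le\|f\|_1$.

2) For fixed $\eta$ with $Q_0(\eta)\ne0$, the operator \eqref{eq:Tpsi} is an inversion followed by a convolution on the group $\R^\times$. Its norm on $L^2(da/|a|)$ is at most $c_\psi:=\frac1\pi\int|\widetilde\psi(v)|\,dv/|v|$. This is finite because $\widetilde\psi(0)=0$. Replacing $\psi$ by $\psi(R\,\cdot)$ divides this bound by $R$. Now apply Plancherel's theorem in $z$.
\end{proof}

\subsection{Three formulas for $n\ge6$}

Let $n\ge6$. For $\varphi\in C_0^\infty(\R^d)$ we have $\|e^{-itQ_0(D)}\varphi\|_\infty\lesssim(1+|t|)^{-d/2}$, which is integrable in $t$. We put
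\[
\E\varphi:=\frac1{2\pi}\int_\R e^{-itQ_0(D)}\varphi\,dt,\qquad\rho_\varphi(w):=(2\pi)^{-d}\int|\widetilde\varphi(\eta)|^2\delta(Q_0(\eta)-w)\,d\eta .
\]
The density $\rho_\varphi\ge0$ has the integrable Fourier transform $(e^{-itQ_0(D)}\varphi,\varphi)$. So it is continuous, and $\rho_\varphi(0)=(\E\varphi,\varphi)$. By \eqref{eq:Str} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:E}
|(\E\varphi_1,\varphi_2)|\le S\,\|\varphi_1\|_{p_0}\|\varphi_2\|_{p_0}.
\end{equation}
Finally we put $\Pi f(z):=\int_{\R^\times}\chi(a)|a|^{d/2}f(a,z)\,da$.

\begin{proposition}\label{prop:formulas}
Let $n\ge6$ and $f,g\in\D$.

{\rm1)} $\T f=T[e^{2iu}]f$. More generally, for $\lambda\in\R^\times$ and $\xi\in C^\circ$,
\begin{equation}\label{eq:ray}
T[e^{2i\lambda u}]f(\xi)=\chi(\lambda)|\lambda|^m\,\T f(\lambda\xi).
\end{equation}

{\rm2)} $\displaystyle(U\T f)^\sim(a,\eta)=\gamma\,\chi(Q_0(\eta))\,\widetilde{Uf}\Bigl(\frac{Q_0(\eta)}{4a},\eta\Bigr)$ almost everywhere.

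{\rm3)} $T[1]f(a,z)=4\gamma\,\chi(a)|a|^{-m}\,\E\Pi f(z)$, and $(T[1]f,g)=2\gamma\,(\E\Pi f,\Pi g)$.
\end{proposition}

\begin{proof}
1) The push-forward of $f\,d\mu$ under $[\,\cdot\,,\xi]$ has compact support. By \eqref{eq:Wdecay}, its Fourier transform $\widehat f(s\xi)$ is $O(|s|^{-m-1})$. So it lies in the H\"older class $C^{m-1,\alpha}$ for every $\alpha<1$, and its mollifications converge to it in these norms. Such a norm controls the pairing with $\Psi$. Lemma \ref{lem:kernel} and dominated convergence now give
\[
\T f(\xi)=\kappa\int_\R e^{2i/s}\chi(s)|s|^{m-1}\widehat f(s\xi)\,ds .
\]
Put $s=1/u$ to get the first assertion. The second follows from $Wf(\lambda u,\lambda\xi)=\chi(\lambda)|\lambda|^{-m-1}Wf(u,\xi)$.

2) Take $\zeta$ with $\widetilde\zeta\in C_0^\infty(-1,1)$ and $\zeta(0)=1$, and put $\psi_L(u)=e^{2iu}\zeta(u/L)$ for $L\ge1$. As $L\to\infty$, $T[\psi_L]f\to\T f$ pointwise by \eqref{eq:Wdecay}. With $v=Q_0(\eta)/(2aa')$, the right-hand side of \eqref{eq:Tpsi} becomes
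\[
\frac\gamma\pi\,\chi(Q_0(\eta))\int\chi(v)\,\widetilde{\psi_L}(v)\,\widetilde{Uf}\Bigl(\frac{Q_0(\eta)}{2va'},\eta\Bigr)\frac{dv}{|v|}.
\]
Here $\widetilde{\psi_L}/(2\pi)$ is an approximate identity at $v=2$, supported in $[1,3]$. So the expression converges to the asserted one. It is dominated by a multiple of $\sup_a|\widetilde{Uf}(a,\eta)|$, which is integrable in $\eta$.

3) Integrate \eqref{eq:W} over $u$ and substitute $u=2aa't$. The second identity follows from the first, since $d-1-m=d/2$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we prove that $\N(q)<\infty$ for $2<q<q_0$, together with the upper bounds in Theorem \ref{thm:asymp}. Throughout, $p=q'$.

\subsection{Reduction to one variable}

A \emph{test pair of size $v$} is a pair $(f,g)$ with $|f|\le\one_E$ and $|g|\le\one_{E'}$, where $E,E'$ are relatively compact in $C^\circ$ and $\mu(E)\mu(E')=v$. Since $\T$ is unitary, every test pair satisfies
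\begin{equation}\label{eq:triv}
|(\T f,g)|\le v^{1/2}.
\end{equation}
For a function $k\ge0$ on $\R$ we put
\[
\|k\|_{(q)}:=\sup\Bigl\{\iint k(\sigma+\sigma')\alpha_1(\sigma)\alpha_2(\sigma')\,d\sigma\,d\sigma':\ \alpha_j\ge0,\ \|\alpha_j\|_{L^p(\R)}=1\Bigr\}.
\]
Young's inequality gives $\|k\|_{(q)}\le\|k\|_{L^{q/2}}$.

\begin{lemma}\label{lem:rearr}
Let $\Lambda\ge0$ be non-increasing on $(0,\infty)$, and put $\Omega(v):=\int_0^1\int_0^v\Lambda(uu')\,du\,du'$, so that $\Omega(v)\ge v\Lambda(v)$. Assume that $|(\T f,g)|\le\Omega(v)$ for all $v$ and all test pairs of size $v$. Then
\begin{equation}\label{eq:rearr}
|(\T f,g)|\le\int_0^\infty\!\!\int_0^\infty\Lambda(uu')f^*(u)g^*(u')\,du\,du'
\end{equation}
for all bounded $f,g$ with compact support in $C^\circ$. Consequently $\N(q)\le\|e^{\sigma/q}\Lambda(e^\sigma)\|_{(q)}$.
\end{lemma}

\begin{proof}
Write $f=\int_0^\infty(f/|f|)\one_{|f|>\lambda}\,d\lambda$ and $f^*=\int_0^\infty\one_{[0,\mu(|f|>\lambda))}\,d\lambda$, and similarly for $g$. Since $\int_0^\alpha\int_0^\beta\Lambda(uu')\,du\,du'=\Omega(\alpha\beta)$, integrating the assumption gives \eqref{eq:rearr}.

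Next put $u=e^\sigma$ and $\alpha_1(\sigma)=e^{\sigma/p}f^*(e^\sigma)$, so that $\|\alpha_1\|_p=\|f\|_p$. Do the same for $g$. The last assertion follows by density.
\end{proof}

We fix $\theta\in C_0^\infty(\R)$ such that
\[
\theta=1\text{ near }0,\qquad\int u^k\theta(u)\,du=0\quad(0\le k\le m).
\]
To obtain $\theta$, subtract from any cut-off function a function in $C_0^\infty(1,2)$ with the same moments.

\subsection{The case $n\ge6$}

\begin{proposition}\label{prop:test}
Let $M:=8p_0^2\,d^{-2/q_0}S$. For test pairs of size $v\le1$,
\[
|(\T f,g)|\le Mv^{1/p_0}+O\bigl(v^{1/p_0+1/(2d)}\bigr).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{Splitting the operator.}
Let $P(u)=\sum_{k=1}^m(2iu)^k/k!$. For $R\ge1$ we write
\[
e^{2iu}=1+\theta(Ru)P(u)+\psi_R(u).
\]
The middle term is a combination of the functions $R^{-k}(u^k\theta)(Ru)$ with $1\le k\le m$. By Proposition \ref{prop:bounds} (2), its operator has norm $O(R^{-2})$ on $L^2$.

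Choose $c>0$ with $\theta=1$ on $[-c,c]$. We have $|\psi_R(u)|\lesssim|u|^{m+1}$ for $|u|\le c/R$, and $|\psi_R(u)|\lesssim\min(|u|,1)$ for all $u$. Hence
\[
\int|\psi_R(u)|\,|u|^{-m-1}du\lesssim R^{m-1}(1+\log R)\lesssim R^{m-1/2}.
\]
By Propositions \ref{prop:bounds} (1), \ref{prop:formulas} and \eqref{eq:E}, we get for $f,g\in\D$
\begin{equation}\label{eq:split}
|(\T f,g)|\le2S\|\Pi f\|_{p_0}\|\Pi g\|_{p_0}+O(R^{m-1/2})\|f\|_1\|g\|_1+O(R^{-2})\|f\|_2\|g\|_2 .
\end{equation}
By mollification, \eqref{eq:split} extends to bounded $f,g$ with compact support in $C^\circ$.

\medskip\noindent
\textbf{Step 2}: \emph{The main term.}
Let $|f|\le\one_E$. Put $E_z=\{a:(a,z)\in E\}$ and $d\mu_1=\frac12|a|^{d-1}da$. Then $|\Pi f(z)|\le2\int_{E_z}|a|^{-m}d\mu_1$. For given $\mu_1(E_z)=r^d/d$, this integral is largest when $E_z=[-r,r]$. Since $d/2+1=d/p_0$, we obtain
\[
|\Pi f(z)|\le\frac{2p_0}d\,r^{d/p_0}=2p_0\,d^{-1/q_0}\mu_1(E_z)^{1/p_0}.
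\]
Thus $\|\Pi f\|_{p_0}\le2p_0d^{-1/q_0}\mu(E)^{1/p_0}$, and the first term of \eqref{eq:split} is at most $Mv^{1/p_0}$.

\medskip\noindent
\textbf{Step 3}: \emph{Choice of $R$.}
Take $R=v^{-1/d}$. Since $1/p_0=1-m/d=1/2+1/d$, we have
\[
R^{m-1/2}v=v^{1/p_0+1/(2d)},\qquad R^{-2}v^{1/2}=v^{1/p_0+1/d}.\qedhere
\]
\end{proof}

By Proposition \ref{prop:test} and \eqref{eq:triv}, Lemma \ref{lem:rearr} applies to
\begin{equation}\label{eq:Lambda}
\Lambda(w)=p_0^{-2}M\,w^{-1/q_0}\one_{w\le1}+c_1\min\bigl(w^{-1/q_0+1/(2d)},\,w^{-1/2}\bigr)
\end{equation}
for a large constant $c_1$. Indeed, for $v\le1$ the first term contributes exactly $Mv^{1/p_0}$ to $\Omega(v)$. For the second term we use $\Omega(v)\ge v\Lambda(v)$.

Let $2<q<q_0$, and put
\[
\epsilon:=\frac1q-\frac1{q_0}\in\Bigl(0,\frac1d\Bigr),\qquad\text{so that}\quad q\epsilon=1-\frac q{q_0}.
\]
Then
\[
e^{\sigma/q}\Lambda(e^\sigma)\le p_0^{-2}M\,e^{\epsilon\sigma}\one_{\sigma\le0}+c_1\min\bigl(e^{\sigma/(2d)},\,e^{-(1/2-1/q)\sigma}\bigr).
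\]
The second term lies in $L^{q/2}(\R)$, with norm bounded as $q\uparrow q_0$. For the first term we use Bliss's inequality \eqref{eq:Bliss}. We conclude that $\N(q)<\infty$, and that
\begin{equation}\label{eq:upper}
\N(q)\le8\,d^{-2/q_0}S\,B(q)\,(q\epsilon)^{-2/q}+O(1)\qquad(q\uparrow q_0).
\end{equation}
As $q_0-2=2/m$, we have $B(q_0)=\bigl(\Gamma(m+1)/\Gamma(\frac m2+1)^2\bigr)^{2/d}$. Also $(q\epsilon)^{2/q-2/q_0}\to1$. This proves the upper bound in Theorem \ref{thm:asymp} (1).

\subsection{The case $(n_1,n_2)=(2,2)$}

Here $d=2$, $m=0$, $\chi=1$ and $\kappa=\pi^{-2}$. The kernel of $\T$ is $k_1([x,\xi])$ with $k_1=-\frac2\pi\Psi_0$. The asymptotics of $Y_0$ and $K_0$ give
\begin{equation}\label{eq:log}
k_1(t)=2\kappa\log^+|t|^{-1}+O(1)\qquad(t\in\R^\times).
\end{equation}
The function $\theta(1/s)$ vanishes near $s=0$ and equals $1$ for large $|s|$. Therefore
\[
k_2(t):=\kappa\int_\R\theta(1/s)e^{ist}\frac{ds}{|s|}=2\kappa\int_1^\infty\cos(st)\frac{ds}s+O(1)=2\kappa\log^+|t|^{-1}+O(1).
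\]
The truncated integrals are uniformly $O(1+\log^+|t|^{-1})$, and $\log|Q_0|$ is locally integrable. By dominated convergence, $T[\theta(R\,\cdot)]$ has the kernel $k_2(R[x,\xi])$. So for $R\ge1$ the kernel of $\T-T[\theta(R\,\cdot)]$ is bounded by $2\kappa\log R+O(1)$.

We combine this with Proposition \ref{prop:bounds} (2), mollify as before, and take $R=v^{-1/2}$. For test pairs of size $v\le1$ we get
\[
|(\T f,g)|\le v\bigl(\kappa\log v^{-1}+O(1)\bigr).
\]
Thus Lemma \ref{lem:rearr} applies to $\Lambda(w)=\kappa\log^+w^{-1}+c_1\min(1,w^{-1/2})$. Young's inequality shows that $\N(q)<\infty$ for $2<q<\infty$. By Stirling's formula, as $q\to\infty$,
\[
\N(q)\le\kappa\Bigl(\int_0^\infty\sigma^{q/2}e^{-\sigma/2}d\sigma\Bigr)^{2/q}+O(1)=(1+o(1))\frac{q}{e\pi^2}.
\]
This is the upper bound in Theorem \ref{thm:asymp} (2).

\section{Main theorem}\label{sec:main}

We first show that the bounds of Section \ref{sec:upper} are attained asymptotically. We then deduce Main Theorem and Theorem \ref{thm:end}.

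\subsection{Proof of Theorem \ref{thm:asymp}}\label{subsec:lower}

1) Fix non-zero $\varphi\in C_0^\infty(\R^d)$ and non-zero $\alpha_1,\alpha_2\in C_0^\infty(\R)$ with $\alpha_j\ge0$. We set
\[
f_j(a,z):=\chi(a)|a|^{-d/p}\,\alpha_j(d\epsilon\log|a|)\,\varphi(z)\in\D .
\]
By \eqref{eq:chart}, $\|f_j\|_p=(d\epsilon)^{-1/p}\|\alpha_j\|_p\|\varphi\|_p$. Since $d/2-d/p=d\epsilon-1$, we have $Uf_j=\chi(a)\beta_j(|a|)\varphi(z)$ with $\beta_j(r)=r^{d\epsilon-1}\alpha_j(d\epsilon\log r)$.

We apply Proposition \ref{prop:formulas} (2) and Plancherel's theorem. All the signs $\chi$ cancel, and we obtain
\begin{align*}
\gamma^{-1}(\T f_1,f_2)&=\int_\R\rho_\varphi(w)\int_0^\infty\beta_1\Bigl(\frac{|w|}{4r}\Bigr)\beta_2(r)\frac{dr}r\,dw\\
&=\frac4{(d\epsilon)^2}\int_\R\Bigl(\rho_\varphi(4e^{\sigma/(d\epsilon)})+\rho_\varphi(-4e^{\sigma/(d\epsilon)})\Bigr)e^\sigma(\alpha_1*\alpha_2)(\sigma)\,d\sigma .
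\end{align*}
In the second line we put $|w|=4e^{\sigma/(d\epsilon)}$. The integrand is non-negative. For $\sigma<0$ the bracket tends to $2\rho_\varphi(0)$ as $\epsilon\downarrow0$. By Fatou's lemma,
\[
\liminf_{q\uparrow q_0}\,(d\epsilon)^{2/q}\N(q)\ge8\,\frac{\rho_\varphi(0)}{\|\varphi\|_{p_0}^2}\cdot\frac{\int_{-\infty}^0e^\sigma(\alpha_1*\alpha_2)(\sigma)\,d\sigma}{\|\alpha_1\|_{p_0}\|\alpha_2\|_{p_0}}.
\]
The supremum of the first fraction is $S$. By \eqref{eq:Bliss}, that of the second is $q_0^{-2/q_0}B(q_0)$. Hence
\[
\liminf_{q\uparrow q_0}\,(q\epsilon)^{2/q}\N(q)\ge8\,d^{-2/q_0}S\,B(q_0),
\]
which matches \eqref{eq:upper}.

2) Fix a non-zero $f\in\D$ with $f\ge0$, supported in $\{|x|\le1\}$, and put $f_r(x)=f(x/r)$ for $0<r<1$. On the support of $f_r\otimes f_r$ we have $|[x,\xi]|\le r^2$. By \eqref{eq:log},
\[
\N(q)\ge\frac{(\T f_r,f_r)}{\|f_r\|_p^2}\ge\bigl(4\kappa\log r^{-1}-O(1)\bigr)\,r^{4/q}\,\frac{\|f\|_1^2}{\|f\|_p^2}.
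\]
Take $r=e^{-q/4}$ and let $q\to\infty$. Then $\|f\|_p\to\|f\|_1$, so $\liminf\N(q)/q\ge\kappa/e$. \qed

\subsection{Proof of Main Theorem}\label{subsec:main}

The sufficiency follows from Theorems \ref{thm:light} and \ref{thm:asymp}. For the necessity, assume that $\FC$ is bounded from $L^p$ to $L^q$, in any signature. Fix a non-zero $f\in C_0^\infty(C)$.

For $\lambda>0$ put $f^\lambda(x)=\lambda^{d/p}f(\lambda x)$. Then $\|f^\lambda\|_p=\|f\|_p$, and $\FC f^\lambda(\xi)=\lambda^{-d/p'}\FC f(\xi/\lambda)$ by \eqref{eq:KM}. Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $q=p'$.

Next suppose $p>2$, so that $q<p$. We use H\"ormander's argument \cite{Ho}. Let $g=\sum_{j=1}^Jf^{\lambda^j}$. As $\lambda\to\infty$, we have $\|g\|_p\to J^{1/p}\|f\|_p$ and $\|\FC g\|_q\to J^{1/q}\|\FC f\|_q$. For large $J$ this contradicts boundedness. Hence $p\le2$.

Finally, let $n_1,n_2\ge2$ and suppose $q\ge q_0$. By the Riesz--Thorin theorem, $\N$ is then bounded on $[2,q_0)$. This contradicts Theorem \ref{thm:asymp}. \qed

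\subsection{Proof of Theorem \ref{thm:end}}\label{subsec:end}

The function \eqref{eq:Lambda} satisfies $\Lambda(w)\lesssim w^{-1/q_0}$. So \eqref{eq:rearr} gives $|(\T f,g)|\lesssim\|f\|_{p_0,1}\|g\|_{p_0,1}$. By density and duality, this is boundedness from $L^{p_0,1}$ to $L^{q_0,\infty}$.

For the converse, choose $f\in\D$ with $\E\Pi f\not\equiv0$, which is possible because $S>0$. By \eqref{eq:ray}, \eqref{eq:Wdecay} and Proposition \ref{prop:formulas} (3),
\[
|a|^m|\T f(a,z)|\longrightarrow4|\E\Pi f(z)|\qquad(a\to0),
\]
locally uniformly in $z$. Hence $\mu(|\FC f|>t)\gtrsim t^{-d/m}=t^{-q_0}$ for large $t$. Thus $\FC f\notin L^{q_0,r}$ for every $r<\infty$, which forces $r_2=\infty$.

Suppose now that $r_1>1$. Decreasing $r_1$, we may assume $r_1<\infty$. As $\FC$ is self-adjoint, $|(g,\FC f)|=|(\FC g,f)|\lesssim\|g\|_{p_0,r_1}$ for $g\in L^2\cap L^{p_0,r_1}$. This gives $\FC f\in L^{q_0,r_1'}$ with $r_1'<\infty$, a contradiction. \qed

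\section{Pointwise convergence}\label{sec:ae}

In this section we prove Theorem \ref{thm:ae}. Part (2) follows from Main Theorem and Fact \ref{fact:CK}, since functions of bounded support are dense in $L^p(C)$. In part (1) we may assume $p<2$, because bounded subsets of $C$ have finite measure. For the same reason $f\in L^1\cap L^p$. Let $q=p'$ and $\epsilon=1/q-1/q_0$ as before.

Let $\T^\tau$ be the operator with the bounded kernel $\gamma_0^{-1}\Psi^\tau([x,\xi])$. For $f\in L^p(C)$ we put
\[
I_f(z):=\Bigl(\int_{\R^\times}|\T f(a,z)|^q|a|^{d-1}da\Bigr)^{1/q}.
\]
By Main Theorem, $\|I_f\|_{L^q(\R^d)}\lesssim\|f\|_p$. In particular $I_f$ is finite almost everywhere. So Theorem \ref{thm:ae} (1) follows from the next lemma.

\begin{lemma}
Let $f\in L^1(C)\cap L^p(C)$. For almost every $\xi=(a,z)$,
\[
|\T^\tau f(\xi)-\T f(\xi)|\lesssim\tau^{d\epsilon}\,|a|^{-d/q}I_f(z)\qquad\text{for all }0<\tau\le1 .
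\]
\end{lemma}

\begin{proof}
First let $f\in\D$. By Lemma \ref{lem:kernel}, $\T^\tau-\T=T[e^{2iu}\zeta(u/\tau)]$ with $\zeta(u):=\widetilde\vartheta(1/u)-1$. The function $\zeta$ is smooth on $\R$. Since $\vartheta$ is even, $\zeta^{(k)}(u)=O(|u|^{-2-k})$ at infinity. Hence $|\widetilde\zeta(v)|\lesssim(1+|v|)^{-2}$. Fourier inversion for $\zeta$ and \eqref{eq:ray} give
\[
\T^\tau f(\xi)-\T f(\xi)=\frac\tau\pi\int_\R\widetilde\zeta\bigl(2\tau(\lambda-1)\bigr)\chi(\lambda)|\lambda|^m\,\T f(\lambda\xi)\,d\lambda .
\]
We apply H\"older's inequality, noting that $m-(d-1)/q=1/q-d\epsilon$. The integral is bounded by a constant times
\[
\tau\,\bigl\|(1+\tau|\lambda|)^{-2}|\lambda|^{1/q-d\epsilon}\bigr\|_{L^p(d\lambda)}\,|a|^{-d/q}I_f(z).
\]
The $L^p$-norm is finite because $0<d\epsilon<1$. By scaling, it is a constant multiple of $\tau^{d\epsilon-1}$. This proves the estimate for $f\in\D$ and all $\xi\in C^\circ$.

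For general $f$, choose $f_j\in\D$ converging to $f$ in $L^1$ and in $L^p$. Then $\T^\tau f_j\to\T^\tau f$ everywhere, for each $\tau$. Along a subsequence, $\T f_j\to\T f$ and $I_{f_j}\to I_f$ almost everywhere. So the estimate holds outside a null set that does not depend on $\tau$.
\end{proof}

\appendix
\section{Appendix: inequalities from Euclidean analysis}

\begin{fact}[Beckner \cite{Be}, Lieb \cite{Li}]\label{fact:Beck}
Let $1\le p\le2$ and $q=p'$. The Fourier transform on $\R^d$ with kernel $e^{2\pi iy\cdot y'}$ has norm $(p^{1/p}/q^{1/q})^{d/2}$ from $L^p$ to $L^q$. For $1<p<2$, the maximizers are exactly the Gaussians $\lambda e^{-y\cdot Jy+l\cdot y}$, where $\lambda\ne0$, $J$ is real and positive definite, and $l\in\mathbb C^d$.
\end{fact}

\begin{fact}[Strichartz {\cite[Theorem 1]{St}}]\label{fact:Str}
If $Q_0$ is a non-degenerate indefinite form on $\R^d$ with $d\ge3$, then \eqref{eq:Str} holds with a finite constant for $p_0=2d/(d+2)$.
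\end{fact}

\begin{fact}[Bliss \cite{Bl}]
Let $2<q<\infty$ and $p=q'$. The best constant in
\[
\Bigl(\int_0^\infty\Bigl|\int_0^x\phi(u)\,du\Bigr|^q\frac{dx}{x^2}\Bigr)^{1/q}\le B(q)\,\|\phi\|_{L^p(0,\infty)}
\]
is $B(q)=\bigl(\Gamma(1+2\beta)/\Gamma(1+\beta)^2\bigr)^{1-2/q}$, where $\beta=1/(q-2)$.
\end{fact}

Putting $x=1/u'$, we see that $B(q)$ is the norm of the kernel $\one_{uu'\le1}$ from $L^p$ to $L^q$. In logarithmic variables this reads $\|e^{\sigma/q}\one_{\sigma\le0}\|_{(q)}=B(q)$. A dilation of $\sigma$ then gives
\begin{equation}\label{eq:Bliss}
\|e^{\epsilon\sigma}\one_{\sigma\le0}\|_{(q)}=(q\epsilon)^{-2/q}B(q)\qquad(\epsilon>0).
\end{equation}

\begin{fact}[Christ--Kiselev \cite{CK}]\label{fact:CK}
Let $1\le p<q\le\infty$, let $T:L^p\to L^q$ be bounded and linear, and let $E_1\subset E_2\subset\cdots$ be measurable sets. Then $\|\sup_j|T(f\one_{E_j})|\,\|_q\lesssim\|f\|_p$.
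\end{fact}

\end{document}
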